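\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}{Definition}

\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\cD{\mathcal D}
\def\cJ{\mathcal J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Dimension-Free Stability of Moment Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A centered log-concave probability measure is the moment measure of a convex function $\psi$, unique up to translation. We show that $e^{-\psi}$ and the Hessian of $\psi$ depend on the measure in a Lipschitz manner, with an absolute constant. The distance between two measures is the square root of their symmetrized relative entropy or, for convex bodies, of the deficit in Minkowski's inequality. The proof rests on a universal spectral gap for the linearized toric K\"ahler-Einstein equation, which we extract from a tensor inequality in the recent solution of the logarithmic Brunn-Minkowski problem.
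\end{abstract}

\section{Introduction}

This paper gives a quantitative form, independent of the dimension, of the moment measure theorem of Cordero-Erausquin and Klartag \cite{CK} for log-concave measures. That class is where the theorem has mostly been used. It contains the measures arising from toric K\"ahler-Einstein metrics and K\"ahler-Ricci solitons, treated earlier by Wang and Zhu \cite{WZ} and by Berman and Berndtsson \cite{BB}. It is also the setting of the recent applications to the thin-shell and Kannan-Lov\'asz-Simonovits problems \cite{ChK, Le} and to the logarithmic Brunn-Minkowski inequality \cite{OAI, LSX}.

\medskip
Throughout, a \emph{log-concave measure} is a probability measure on $\RR^n$ with density $e^{-V}$, where $V:\RR^n\to\RR\cup\{+\infty\}$ is convex. It is \emph{centered} if its barycenter is the origin. By \cite[Theorem 2]{CK}, for any centered log-concave $\mu$ there is an essentially-continuous convex function $\psi$, unique up to translation, such that $\nabla\psi$ pushes $d\nu=e^{-\psi}dx$ forward to $\mu$. We call $\psi$ a \emph{potential} of $\mu$. As explained in Section \ref{sec2}, it is finite and $C^2$, and
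\begin{equation}\label{MA}
\log\det D^2\psi=-\psi+V(\nabla\psi).
\end{equation}
A potential $\psi_K$ of a convex body $K$ is a potential of the uniform probability measure on the centered translate of $K$. In this case (\ref{MA}) is the toric K\"ahler-Einstein equation, $D^2\psi_K$ is the metric and $e^{-\psi_K}$ is its volume form.

\medskip
How does $\psi$ depend on $\mu$? Klartag \cite{K} proved continuity for measures supported in a fixed compact set. Quantitative estimates, in various classes and metrics, are due to Fathi and Mikulincer \cite{FM}, to Delalande and Farinelli \cite{DF} for a regularized problem, and to Bonnet and Rubinstein \cite{BR}. In high dimensions one wants a linearly-invariant estimate whose constant depends neither on $n$ nor on the measures. The term $-\psi$ in (\ref{MA}) has the wrong sign for the maximum principle, and the linearized equation always has an $n$-dimensional kernel. The difficulty is thus to exclude approximate solutions of the linearized equation, uniformly.

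\begin{defi}
For positive-definite matrices $H_0,H_1$ let $d(H_0,H_1)^2=\sum_i\log^2\lambda_i$, where $\lambda_1,\ldots,\lambda_n$ are the eigenvalues of $H_0^{-1}H_1$. For two potentials we set
$$
\cD(\psi_0,\psi_1)=\inf\int_{\RR^n}\Big[\big(e^{-\psi_0/2}-e^{-\psi_1/2}\big)^2+\min\big\{1,\,d(D^2\psi_0,D^2\psi_1)^2\big\}\,e^{-(\psi_0+\psi_1)/2}\Big],
$$
where the infimum is over all translations of $\psi_1$.
\end{defi}

The first term is the squared Hellinger distance between the volume forms, and the second compares the metrics. Note that $d^2$ is a sum over the eigenvalues and not an average. We write $|K|$ for volume and $V_1(K,L)$ for the mixed volume $V(K,\ldots,K,L)$. Our two main results are the following.

\begin{theo}\label{thm_bodies}
For any $n\geq1$ and any two convex bodies $K,L\subset\RR^n$,
$$
\cD(\psi_K,\psi_L)\leq 45\,n\left(\frac{V_1(K,L)}{|K|}+\frac{V_1(L,K)}{|L|}-2\right).
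$$
\end{theo}

\begin{theo}\label{thm_entropy}
For any $n\geq1$ and any two centered log-concave measures $\mu_0,\mu_1$ on $\RR^n$, with potentials $\psi_0,\psi_1$,
$$
\cD(\psi_0,\psi_1)\leq45\,\cJ(\mu_0,\mu_1),
$$
where $\cJ(\mu_0,\mu_1)$ is the sum of the two relative entropies of $\mu_0$ and $\mu_1$.
\end{theo}

The factor $n$ in Theorem \ref{thm_bodies} comes from the normalization of mixed volumes: with it, the right-hand side is additive over cartesian products. Both estimates have the correct order in every dimension. If $K$ is a cube and $L=(1+s)K$, with $0<s<1/\sqrt n$, then both sides in Theorem \ref{thm_bodies} are of order $ns^2$. The same happens in Theorem \ref{thm_entropy} for a Gaussian measure and its dilate.

\medskip
The linearized statement is of interest in itself. Write $\tau(y)=D^2\psi(x)$, where $y=\nabla\psi(x)$; this is Fathi's Stein kernel \cite{F}. The Brascamp-Lieb inequality for $\nu$ states that $\Var_\mu(f)\leq\int\tau\nabla f\cdot\nabla f\,d\mu$, with equality for affine functions, see \cite{K}. It holds with a universal remainder.

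\begin{theo}\label{thm_gap}
Let $\mu$ be a centered log-concave measure on $\RR^n$, and let $\Pi$ be the orthogonal projection in $L^2(\mu)$ onto the affine functions. Then for any $f\in C_c^\infty(\RR^n)$,
$$
\Var_\mu(f)+\frac{\sqrt2-1}{2}\int(f-\Pi f)^2\,d\mu\;\leq\;\int\tau\nabla f\cdot\nabla f\,d\mu .
$$
\end{theo}

In particular, on a toric K\"ahler-Einstein Fano manifold of any dimension, with ${\rm Ric}(\omega)=\omega$, the $\bar\partial$-Laplacian has no torus-invariant eigenfunction with eigenvalue strictly between $1$ and $(1+\sqrt2)/2$.

\medskip
The tensor inequality behind these theorems, Lemma \ref{lem_tensor} below, is not ours. It is the central computation in OpenAI's proof of the logarithmic Brunn-Minkowski inequality \cite{OAI}, and it was written without symmetry assumptions by Liu, Sun and Xiong \cite{LSX}. We reprove it by adding two Bochner formulas, in the spirit of Han and Zhu \cite{HZ}. There it serves to bound a term involving $D^2V$. We discard that term and read what remains as a coercivity estimate. This is done in Section \ref{sec3}, where we also bound the inverse of the linearized operator by the second variation in Pr\'ekopa's inequality. In Section \ref{sec4} we integrate the bound along suitable paths. Section \ref{sec5} discusses what the method does not give.

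\section{Basic properties of potentials}\label{sec2}

In this section and in the regularity arguments below, $c$ and $C$ denote positive constants that may depend on $n$ and on the family of measures under consideration. They do not enter the final estimates.

\begin{lemma}\label{lem_cont}
A potential of a centered log-concave measure $\mu$ is a finite $C^2$ function satisfying (\ref{MA}), and its gradient is a diffeomorphism onto the interior of the support of $\mu$.

Suppose that centered log-concave measures $\mu_k$ converge weakly to $\mu$, and let $\psi_k$ be their potentials, translated so as to be minimal at the origin. Then $\psi_k(x)\geq c|x|-C$ uniformly in $k$, and $\psi_k$ converges in $C^2_{loc}$ to the potential of $\mu$ that is minimal at the origin.
\end{lemma}

\begin{proof}
Weak convergence implies that the $\mu_k$ have a uniformly bounded exponential moment, and that their densities converge locally uniformly in the interior of the support of $\mu$, see \cite{CS}. Let $\psi$ be one of the $\psi_k$, and put $\bar\psi=\psi-\psi(0)\geq0$.

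We argue first as in \cite[Lemma 3.1]{LSX}. By convexity, at any point $x$ of differentiability,
$$
x\cdot\nabla\psi(x)\geq\bar\psi(x),\qquad \bar\psi(z)\geq\big(z\cdot\nabla\psi(x)\big)_+-x\cdot\nabla\psi(x)\qquad(z\in\RR^n).
$$
According to \cite[Lemma 5]{CK} we have $\int x\cdot\nabla\psi\,d\nu\leq n$. Integration gives $\int\bar\psi\,d\nu\leq n$ and $\bar\psi(z)\geq c|z|-n$. Hence $\nu(B)\geq1/2$ for a ball $B$ that does not depend on $k$.

By \cite[Lemmas 3 and 4]{CK}, the function $e^{-\psi}$ belongs to $W^{1,1}(\RR^n)$. The exponential integrability of $\mu_k$ thus shows that $m(z)=\nu(B+z)$ satisfies
$$
|\nabla m(z)|\leq\int_{B+z}|\nabla\psi|\,d\nu\leq C\,m(z)\log\frac2{m(z)}.
$$
Therefore $m$ is positive and $\log\log(2/m)$ is $C$-Lipschitz. Each ball $B+z$ contains a point where $\psi\leq\log(|B|/m(z))$. By convexity, $\psi$ is bounded from above on any compact set, uniformly in $k$. Since $\psi(x/2)\leq(\psi(0)+\psi(x))/2$ and $\int e^{-\psi}=1$, the number $\psi(0)$ is uniformly bounded from below. This proves finiteness and the linear lower bound.

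The map $\nabla\psi$ is now the Brenier map from a positive, locally-Lipschitz density on $\RR^n$ to a positive, locally-Lipschitz density on an open convex set. The first assertion follows from Caffarelli's regularity theory, in the form given in \cite{CF}.

Any subsequence of $(\psi_k)$ has a further subsequence converging locally uniformly to a finite convex function. By dominated convergence its moment measure is $\mu$. It is minimal at the origin, so it is identified by the uniqueness part of \cite[Theorem 2]{CK} and by strict convexity. The gradients converge locally uniformly as well. Hence the right-hand sides of (\ref{MA}) are locally uniformly bounded, and are locally uniformly Lipschitz functions of $(x,\nabla\psi_k)$. As the limit is strictly convex, the interior $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates \cite[Chapter 4]{Fig} apply on small sections, uniformly in $k$. This gives convergence in $C^2_{loc}$.
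\end{proof}

A centered log-concave measure is \emph{regular} if $V\in C^\infty(\RR^n)$ and $c\,I\leq D^2V\leq C\,I$. Its potential is then smooth, by Schauder's theory, and
\begin{equation}\label{bound}
0<D^2\psi\leq\frac4c\,I .
\end{equation}
Indeed, Klartag \cite[Proposition 3.1 and Remark 3.5]{K} proved (\ref{bound}) for the restriction of $\mu$ to a ball, normalized and centered, and Lemma \ref{lem_cont} allows us to pass to the limit.

Any centered log-concave measure is a weak limit of regular ones. To see this, convolve with a small Gaussian, multiply the density by $\exp(-\eps|y|^2-\theta\cdot y)$, with $\theta$ chosen so as to restore the barycenter, and normalize.

\section{A version of the Brascamp-Lieb inequality}\label{sec3}

In this section $\mu$ is regular, except at the end of the proof of Theorem \ref{thm_gap}. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\mu)$. Functions of $y$ are identified with functions of $x$ through $y=\nabla\psi(x)$. Subscripts on functions and the symbol $\partial_i$ denote derivatives in $y$, while $\partial^i=\tau^{ij}\partial_j$ is the derivative in $x_i$. Repeated indices are summed. The tensor $T^{ijk}=\partial^i\tau^{jk}=\partial^i\partial^j\partial^k\psi$ is symmetric. We use two norms of second derivatives:
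$$
\|D_y^2f\|^2=\int\tr\big(\tau\,D^2_yf\big)^2\,d\mu,\qquad\|D_x^2f\|^2=\int\tr\big(\tau^{-1}D^2_xf\big)^2\,d\mu .
$$

For a vector field $X$ set $\delta X=V_iX^i-\partial_iX^i$, so that $\delta$ is the adjoint of the gradient. Integration by parts in $x$ shows that $\delta(\tau^{\cdot a})=y^a$. Consequently
\begin{equation}\label{A}
Af:=\delta(\tau\nabla f)=y^if_i-\tau^{ij}f_{ij}=V_i\,\partial^if-\tr\big(\tau^{-1}D^2_xf\big).
\end{equation}
The last expression shows that $A-1$ is, up to sign, the linearization of (\ref{MA}). For compactly-supported smooth fields $X,Y$, two integrations by parts give Bochner's formula
\begin{equation}\label{By}
\int\delta X\,\delta Y\,d\mu=\int\big(\partial_dX^c\,\partial_cY^d+V_{cd}X^cY^d\big)\,d\mu .
\end{equation}
In the coordinates $x$ the same fields have components $\tilde X=\tau^{-1}X$ and $\tilde Y=\tau^{-1}Y$, and the density is $e^{-\psi}$. Thus also
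\begin{equation}\label{Bx}
\int\delta X\,\delta Y\,d\mu=\int\big(\partial^d\tilde X_c\,\partial^c\tilde Y_d+\tau^{cd}\tilde X_c\tilde Y_d\big)\,d\mu .
\end{equation}
Taking $X=Y=\tau\nabla f$ in (\ref{By}), we find that for $f\in C_c^\infty$,
\begin{equation}\label{Hx}
\|D_x^2f\|^2=\|Af\|^2-\int D^2V\,(\tau\nabla f)\cdot(\tau\nabla f)\,d\mu\leq\|Af\|^2 .
\end{equation}
Set $P=A(A-1)$.

\begin{lemma}[\cite{OAI, LSX}]\label{lem_tensor}
Let $U\in C_c^\infty(\RR^n)$ and $h=(A-1)U$. Then
$$\langle U,PU\rangle=\|D_y^2U\|^2\leq4\,\|D_x^2h\|^2 .$$
\end{lemma}

\begin{proof}
Define $M^{ca}=\tau^{ci}U_{ij}\tau^{ja}$ and $B^d_a=\tau^{di}U_{ia}$. From (\ref{A}) and the symmetry of $T$,
$$
\delta(M^{\cdot a})=y^iU_{ij}\tau^{ja}-\tau^{ci}U_{cij}\tau^{ja}-T^{ija}U_{ij}=\partial^ah .
$$
Hence $\langle U,PU\rangle=\int U_a\,\partial^ah\,d\mu=\int U_{ca}M^{ca}\,d\mu=\|D^2_yU\|^2$.

Apply (\ref{By}) and (\ref{Bx}) with $X=M^{\cdot a}$ and $Y=B^{\cdot}_a$, add the two identities and sum over $a$. We obtain
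\begin{equation}\label{sum}
2\int U_{ia}\,\partial^i\partial^ah\,d\mu=\|D^2_yU\|^2+\int V_{cd}M^{ca}B^d_a\,d\mu+\int R\,d\mu,
\end{equation}
where
$$R=\partial_dM^{ca}\,\partial_cB^d_a+\partial^d(U_{cj}\tau^{ja})\,\partial^cU_{da}.$$
The matrix $M^{ca}B^d_a$ equals $\tau\,D_y^2U\,\tau\,D_y^2U\,\tau$, so the term containing $V$ is non-negative.

The scalar $R$ is invariant under a linear change of $y$ together with the dual change of $x$. At a given point we may therefore assume that $\tau=I$ and $D^2_yU={\rm diag}(b_1,\ldots,b_n)$. Abbreviate $S=U_{acd}$ and $T=T^{acd}$. Averaging over the permutations of $(a,c,d)$,
\begin{align*}
R&=\sum_{a,c,d}\Big[\big(S+(b_a+b_c)T\big)\big(S+b_aT\big)+\big(S+b_cT\big)S\Big]\\
&=\sum_{a,c,d}\Big[2\Big(S+\frac{b_a+b_c+b_d}3\,T\Big)^2+\frac{(b_a-b_c)^2+(b_c-b_d)^2+(b_d-b_a)^2}{18}\,T^2\Big]\geq0 .
\end{align*}
Now (\ref{sum}) and the Cauchy-Schwarz inequality give $\|D^2_yU\|^2\leq2\|D^2_yU\|\,\|D^2_xh\|$.
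\end{proof}

In order to draw spectral conclusions we need enough test functions. The cut-off argument below is adapted from \cite[Lemma 3.2]{LSX}.

\begin{lemma}\label{lem_sa}
The operators $A$ and $P$ are essentially self-adjoint on $C_c^\infty(\RR^n)$. If $A$ also denotes its closure, then the closure of $P$ is $A(A-1)$, with domain ${\rm Dom}(A^2)$.
\end{lemma}

\begin{proof}
Both operators are symmetric and non-negative. It thus suffices to show that the equations $(A+1)g=0$ and $(P+1)g=0$ have no non-zero distributional solution in $L^2(\mu)$. Such a solution is smooth, by ellipticity. Write $\Gamma(f)=\tau\nabla f\cdot\nabla f$. Let $\chi(y)=\chi_0(y/r)$, where $r\geq1$ and $\chi_0$ is a standard cut-off function. By (\ref{bound}) and (\ref{A}) we have $\Gamma(\chi)\leq C/r^2$ and $|A\chi|\leq C$.

If $(A+1)g=0$, then testing against $\chi^2g$ gives $\int\chi^2g^2d\mu\leq\int g^2\Gamma(\chi)d\mu$, and so $g=0$. Thus $A$ is essentially self-adjoint. In particular, ${\rm Dom}(A)$ consists of all $g\in L^2(\mu)$ with $Ag\in L^2(\mu)$ in the sense of distributions.

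Suppose that $(P+1)g=0$, and put $v=Ag$, so that $Av=v-g$. Let $X=\|\chi^2v\|$ and $Y^2=\int\chi^2\Gamma(g)\,d\mu$. Testing $Av=v-g$ against $\chi^4g$, and $Ag=v$ against $\chi^2g$, gives
$$
X^2\leq CX(\|g\|+Y),\qquad Y^2\leq\|g\|\,(X+CY).
$$
So $X$ is bounded independently of $r$, and $v\in L^2(\mu)$. Hence $g\in{\rm Dom}(A^2)$, and $g=0$ because $A^2-A+1\geq3/4$. The closure of $P$ is a self-adjoint restriction of the self-adjoint operator $A(A-1)$, so the two coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
By Lemma \ref{lem_tensor} and (\ref{Hx}), we have $0\leq\langle U,PU\rangle\leq4\|PU\|^2$ for $U\in C_c^\infty$. By Lemma \ref{lem_sa} the same holds on ${\rm Dom}(A^2)$. The spectrum of $P$ is therefore contained in $\{0\}\cup[1/4,\infty)$.

Since $A1=0$ and $Ay^i=y^i$, the affine functions lie in the kernel of $P$. Conversely, an element of the kernel is the $L^2$-limit of test functions $U_k$ with $\|D^2_yU_k\|^2=\langle U_k,PU_k\rangle\to0$, and so it is affine. Solving $\lambda(\lambda-1)\geq1/4$ for $\lambda\geq0$, we conclude that
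\begin{equation}\label{gap}
A\geq\lambda_0:=\frac{1+\sqrt2}2\qquad\text{on the orthogonal complement of the affine functions.}
\end{equation}
This proves the theorem for regular measures.

In general, let $\mu_k\to\mu$ with $\mu_k$ regular. The left-hand sides of the inequality converge. Written in the variable $x$, the integrands on the right converge pointwise by Lemma \ref{lem_cont}. They are dominated by $C\,\Delta\psi_k\,e^{-\psi_k}$, and integration by parts shows that
$$
\int\Delta\psi_k\,e^{-\psi_k}=\int|y|^2d\mu_k\longrightarrow\int|y|^2d\mu=\int\Delta\psi\,e^{-\psi}.
$$
The generalized dominated convergence theorem completes the proof.
\end{proof}

If $g$ is the logarithmic variation of the density of $\mu$, then the variation $u$ of the potential solves $(A-1)u=g$. The bound $\|u\|\leq\|g\|/(\lambda_0-1)$ is useless for convex bodies, as $g$ is then a measure on the boundary. The next proposition replaces $\|g\|^2$ by the deficit in the Brascamp-Lieb inequality for $\mu$, which remains bounded in that limit.

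\begin{prop}\label{prop_linear}
Let $g\in L^2(\mu)$ be smooth, let $u\in{\rm Dom}(A)$, and assume that both are orthogonal to the affine functions and that $(A-1)u=g$. Set
$$
q(g)=\min\Big\{\|g\|^2,\ \int(D^2V)^{-1}\nabla g\cdot\nabla g\,d\mu-\|g\|^2\Big\}.
$$
Then $\ \frac14\|u\|^2+\|D^2_xu\|^2\leq40\,q(g)$.
\end{prop}

\begin{proof}
By (\ref{gap}) we may write $u=AU$, with $U\in{\rm Dom}(A^2)$ orthogonal to the affine functions. Then $PU=g$. Choose $U_k\in C_c^\infty$ converging to $U$ in the graph norm of $P$, so that also $AU_k\to u$. Put $h_k=(A-1)U_k$ and $W_k=\tau\nabla h_k$. Then $\delta W_k=PU_k\to g$. We have
$$
\int D^2V\,W_k\cdot W_k\,d\mu\geq\max\Big\{0,\ 2\int\nabla g\cdot W_k\,d\mu-\int(D^2V)^{-1}\nabla g\cdot\nabla g\,d\mu\Big\},
$$
and $\int\nabla g\cdot W_k\,d\mu=\langle g,PU_k\rangle\to\|g\|^2$. By the equality in (\ref{Hx}),
\begin{equation}\label{hk}
\limsup_{k\to\infty}\|D^2_xh_k\|^2\leq q(g).
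\end{equation}
Lemma \ref{lem_tensor} now yields $\langle U,PU\rangle\leq4q(g)$. From (\ref{gap}),
$$
\|u\|^2=\langle U,A^2U\rangle\leq\frac{\lambda_0}{\lambda_0-1}\,\langle U,PU\rangle\leq4(1+\sqrt2)^2q(g).
$$
Next, $AU_k=h_k+U_k$, and $\|D^2_xU_k\|\leq\|AU_k\|$ by (\ref{Hx}). The seminorm $\|D^2_x\cdot\|$ is lower semi-continuous under $L^2$-convergence. So (\ref{hk}) gives
$$
\|D^2_xu\|\leq\sqrt{q(g)}+\|u\|\leq(3+2\sqrt2)\sqrt{q(g)}.
$$
Finally, $(1+\sqrt2)^2+(3+2\sqrt2)^2=20+14\sqrt2<40$.
\end{proof}

\section{Stability}\label{sec4}

A family of centered log-concave measures $d\mu_t=e^{-V_t}dy$, for $a\leq t\leq b$, is a \emph{regular path} if $V_t(y)$ is smooth in $(t,y)$ and, uniformly in $t$,
$$c\,I\leq D^2V_t\leq C\,I,\qquad|\partial_tV_t(y)|\leq C(1+|y|^2).$$
Put $g_t=-\partial_tV_t$. Differentiating the mass and the barycenter, we see that $g_t$ is orthogonal in $L^2(\mu_t)$ to the affine functions. Let $q_t$ be the quantity $q(g_t)$, computed with respect to $\mu_t$. Theorems \ref{thm_bodies} and \ref{thm_entropy} correspond to two choices of path in the following estimate.

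\begin{prop}\label{prop_path}
The potentials along any regular path satisfy
$$\cD(\psi_a,\psi_b)\leq45\Big(\int_a^b\sqrt{q_t}\,dt\Big)^2 .$$
\end{prop}

We first deduce the two theorems. We shall use the fact that $\cD$ is lower semi-continuous under weak convergence of the two measures. Indeed, normalize the potentials as in Lemma \ref{lem_cont} and choose nearly optimal translations. Along a subsequence on which the translations converge, Fatou's lemma applies. Along a subsequence on which they tend to infinity, the Hellinger term tends to $2$, whereas $\cD\leq2$ always.

\begin{proof}[Proof of Theorem \ref{thm_entropy}]
Apply to both measures the approximation described at the end of Section \ref{sec2}. Convolution with a common Gaussian does not increase $\cJ$. After the convolution the functions $V_i$ grow at most quadratically. Hence the second step changes $\cJ$ by an amount that tends to zero with $\eps$, by dominated convergence. We may thus assume that $\mu_0$ and $\mu_1$ are regular.

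Let $V_t=(1-t)V_0+tV_1+\ell_t$, where $\ell_t$ is the unique affine function for which $e^{-V_t}$ is a centered probability density. It is smooth in $t$, by the implicit function theorem, and $\ell_0=\ell_1=0$. We obtain a regular path, for which $g_t$ differs from $V_0-V_1$ by an affine function. Therefore
$$
\cJ(\mu_0,\mu_1)=\int(V_0-V_1)\,d(\mu_1-\mu_0)=\int_0^1\!\!\int(V_0-V_1)\,g_t\,d\mu_t\,dt=\int_0^1\!\!\int g_t^2\,d\mu_t\,dt\geq\int_0^1q_t\,dt .
$$
Apply Proposition \ref{prop_path} and the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bodies}]
Let $K_t=(1-t)K+tL$, with support function $h_{K_t}$. Let $G$ be a standard Gaussian vector. For $0<\eps<1$ define
$$
\Phi_t(\xi)=\mathbb E\,h_{K_t}(\xi+\eps G)+\eps|\xi|^2/2 .
$$
This function is smooth, its Hessian lies between two positive multiples of the identity, and $\Phi_t=\Phi_0+tf$ with $f$ Lipschitz. Let $\tilde V_t$ be its Legendre transform. Since $0\leq\mathbb E\,h_{K_t}(\xi+\eps G)-h_{K_t}(\xi)\leq C\eps$, we have
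\begin{equation}\label{dist}
\frac{{\rm dist}(y,K_t)^2}{2\eps}-C\eps\leq\tilde V_t(y)\leq\frac{{\rm dist}(y,K_t)^2}{2\eps}.
\end{equation}
Put $F_\eps(t)=-\log\int e^{-\tilde V_t}$, and let $z_t$ be the barycenter of $e^{-\tilde V_t}$. Then $V_t(y)=\tilde V_t(y+z_t)-F_\eps(t)$ defines a regular path $\mu_t=\mu_{t,\eps}$, with potentials $\psi_{t,\eps}$.

From $\partial_t\tilde V_t=-f(\nabla\tilde V_t)$ we get $F_\eps'(t)=-\int f(\nabla V_t)\,d\mu_t$, and
\begin{equation}\label{second}
F_\eps''(t)=\int D^2V_t\,\nabla f(\nabla V_t)\cdot\nabla f(\nabla V_t)\,d\mu_t-\Var_{\mu_t}\big(f(\nabla V_t)\big).
\end{equation}
The right-hand side does not change when an affine function is added to $f$. This follows from the integration by parts formula
$$\int D^2V_t\,v\cdot\nabla f(\nabla V_t)\,d\mu_t=\int(v\cdot\nabla V_t)\,f(\nabla V_t)\,d\mu_t\qquad(v\in\RR^n).$$
Now $g_t=\tilde f(\nabla V_t)$, where $\tilde f(\xi)=f(\xi)-z_t'\cdot\xi+F_\eps'(t)$. Hence (\ref{second}) is the second expression in the definition of $q(g_t)$, and $0\leq q_t\leq F''_\eps(t)$. By Proposition \ref{prop_path}, for $0<a<b<1$,
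$$
\cD(\psi_{a,\eps},\psi_{b,\eps})\leq45\,\big(F'_\eps(b)-F'_\eps(a)\big).
$$

Let $\eps\to0$. By (\ref{dist}), the measure $\mu_{t,\eps}$ tends to the uniform measure on the centered translate of $K_t$. The convex functions $F_\eps$ tend to $F(t)=-\log|K_t|$, which is smooth on $[0,1]$, so their derivatives converge in $(0,1)$. Thus $\cD(\psi_{K_a},\psi_{K_b})\leq45(F'(b)-F'(a))$. It remains to let $a\to0$ and $b\to1$, and to note that
\begin{equation*}
F'(0)=n-\frac{nV_1(K,L)}{|K|},\qquad F'(1)=\frac{nV_1(L,K)}{|L|}-n .\qedhere
\end{equation*}
\end{proof}

For the proof of Proposition \ref{prop_path} we must differentiate the potential along a regular path. Normalize $\psi_t$ by $\nabla\psi_t(0)=0$, and let $A_t$ be the operator (\ref{A}) associated with $\mu_t$. By Lemma \ref{lem_cont} and Schauder's estimates, $t\mapsto\psi_t$ is continuous with values in $C^\infty_{loc}$.

\begin{lemma}\label{lem_growth}
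If $y=\nabla\psi_t(x)$, then $|y|\leq C|x|$ and $|x|\leq C(1+|y|^2)$, uniformly in $t$.
\end{lemma}

\begin{proof}
The first bound follows from (\ref{bound}). For the second, assume that $x\neq0$ and let $B$ be the unit ball centered at $y+2x/|x|$. Then $\mu_t(B)\geq\exp(-C(1+|y|^2))$. On the other hand $\int_{|z|\geq r}e^{-\psi_t(z)}dz\leq Ce^{-cr}$, by Lemma \ref{lem_cont}. There is therefore a point $x'$ with $|x'|\leq C(1+|y|^2)$ and $y'=\nabla\psi_t(x')\in B$. By the monotonicity of the gradient,
\begin{equation*}
|x|\leq x\cdot(y'-y)\leq x'\cdot(y'-y)\leq3|x'| .\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem_diff}
The map $t\mapsto\psi_t$ is continuously differentiable with values in $C^2_{loc}$. Its derivative $u_t$ satisfies $|u_t(x)|\leq C(1+|x|^4)$, belongs to ${\rm Dom}(A_t)$, and solves $(A_t-1)u_t=g_t$.
\end{lemma}

\begin{proof}
Let $s\neq t$ and $u=\psi_s-\psi_t$. Subtract the two equations (\ref{MA}), and use the concavity of $\log\det$ and the convexity of $V_t$. This gives
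\begin{equation}\label{sub}
(A_t-1)u\leq(V_t-V_s)(\nabla\psi_s)\leq C|s-t|\,(1+|x|^2).
\end{equation}
Set $w_p=|\nabla\psi_t|^p$ for $p=4,6$. By (\ref{bound}) and (\ref{A}), we have $A_t|y|^p\geq p|y|^p-C|y|^{p-2}$. In view of Lemma \ref{lem_growth} there is an open ball $B$, independent of $t$, outside of which
$$(A_t-1)w_p\geq w_p\geq1,\qquad1+|x|^2\leq Cw_4 .$$

Put $m=|s-t|+\sup_B|u|$. For a suitable $C$, the function $z=u-Cm\,w_4$ is non-positive on $\partial B$, and by (\ref{sub}) it satisfies $(A_t-1)z\leq0$ outside $B$. Since $u$ grows at most quadratically, $z/w_6$ tends to $0$ at infinity. Suppose that $z/w_6$ has a positive maximum $\kappa$ outside $B$. At that point $z-\kappa w_6$ has a local maximum equal to zero. Hence $(A_t-1)z\geq\kappa(A_t-1)w_6>0$ there, which is absurd. So $z\leq0$ outside $B$. Exchanging the roles of $s$ and $t$, we obtain
\begin{equation}\label{quartic}
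|u(x)|\leq Cm\,(1+|x|^4)\qquad(x\in\RR^n).
\end{equation}

Now let $s_k\neq t_k$ both tend to $t$, and denote the corresponding objects by $u_k,m_k$. The difference of the two equations (\ref{MA}) is a linear elliptic equation for $u_k$, with right-hand side $(V_{t_k}-V_{s_k})(\nabla\psi_{s_k})$. Its coefficients converge locally smoothly to those of $A_t-1$. By (\ref{quartic}) and the interior Schauder estimates we may pass to a subsequence along which $(s_k-t_k)/m_k\to\sigma$ and $u_k/m_k\to u$ in $C^2_{loc}$. The limit satisfies
$$
(A_t-1)u=\sigma g_t,\qquad\nabla u(0)=0,\qquad|\sigma|+\sup_B|u|=1,\qquad|u|\leq C(1+|x|^4).
$$
In particular $u$ and $A_tu$ lie in $L^2(\mu_t)$, so $u\in{\rm Dom}(A_t)$.

By (\ref{gap}), an element of the kernel of $A_t-1$ has the form $v\cdot\nabla\psi_t$. If its gradient $D^2\psi_t\,v$ vanishes at the origin, then $v=0$. This shows, first, that $\sigma\neq0$. It shows, second, that the limit $u/\sigma$ of the quotients $u_k/(s_k-t_k)$ depends only on $t$. Since the sequences $s_k,t_k$ were arbitrary, $\psi_t$ is continuously differentiable in $t$. The uniform bound on $u_t$ now follows from (\ref{quartic}).
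\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_path}]
Integrating the equation $(A_t-1)u_t=g_t$ shows that $u_t$ has mean zero. Hence there is a unique vector $\theta_t$, continuous in $t$, such that $\hat u_t=u_t+\theta_t\cdot\nabla\psi_t$ is orthogonal to the affine functions of $y$. Still $(A_t-1)\hat u_t=g_t$. Define
$$v_t=\int_a^t\theta_s\,ds,\qquad\hat\psi_t(x)=\psi_t(x+v_t).$$
Then $\hat\psi_t$ is a potential of $\mu_t$, and $\partial_t\hat\psi_t(x)=\hat u_t(x+v_t)$.

Let $H_t=D^2\hat\psi_t$, and consider the complex-valued functions
$$
Z_t(x)=\exp\big(-\hat\psi_t(x)/2+i\,\alpha_t(x)\big),\qquad\alpha_t(x)=\min\big\{1,\,d(H_a(x),H_t(x))\big\}.
$$
Recall that $d$ is the distance function of the Riemannian metric $\tr(H^{-1}dH)^2$ on positive-definite matrices. So $t\mapsto Z_t(x)$ is Lipschitz for each $x$, and almost everywhere
$$
|\partial_tZ_t|^2\leq\Big[\tfrac14(\partial_t\hat\psi_t)^2+\tr\big(H_t^{-1}\partial_tH_t\big)^2\Big]e^{-\hat\psi_t}.
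$$
By Proposition \ref{prop_linear}, the integral over $\RR^n$ of the right-hand side is at most $40q_t$. Minkowski's integral inequality gives
$$
\int_{\RR^n}|Z_b-Z_a|^2\leq40\Big(\int_a^b\sqrt{q_t}\,dt\Big)^2 .
$$
On the other hand,
$$
|Z_b-Z_a|^2=\big(e^{-\hat\psi_a/2}-e^{-\hat\psi_b/2}\big)^2+2(1-\cos\alpha_b)\,e^{-(\hat\psi_a+\hat\psi_b)/2}.
$$
Since $2(1-\cos\alpha)\geq\frac{11}{12}\alpha^2$ for $0\leq\alpha\leq1$, and $40\cdot\frac{12}{11}<45$, the proposition follows.
\end{proof}

\section{Related problems}\label{sec5}

We have not determined the best constant in Theorem \ref{thm_gap}. For Gaussian measures it equals $1$, but these are not extremal. For the density $e^{-|y|}/2$ on the line we have $\tau=1+|y|$, and the function $f=y^2$ has variance $20$ and energy $32$. The best constant thus lies between $(\sqrt2-1)/2$ and $3/5$.

Log-concavity cannot be omitted. For the density proportional to $(1+y^2)^{-(k+1)/2}$, with $k>2$, we have $\tau=(1+y^2)/(k-1)$. As $s$ increases to $k/2$, the ratio of the energy to the variance of the even function $|y|^s$ tends to $k^2/(4k-4)$. This is arbitrarily close to $1$ when $k$ is close to $2$.

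\medskip
Since $\cD\leq2$, Theorems \ref{thm_bodies} and \ref{thm_entropy} say nothing when their right-hand sides are large. The behavior of cartesian products suggests that, after a translation, $-\log\int e^{-(\psi_K+\psi_L)/2}$ is always bounded by an absolute multiple of the right-hand side in Theorem \ref{thm_bodies}. Our argument controls the length of a path, and it does not prove this.

\medskip
Finally, the geometric counterpart of the moment measure theorem proposed in \cite{CK} is the logarithmic Minkowski problem. Uniqueness among centered bodies, up to dilations of direct summands, is proved in \cite{LSX}. A dimension-free stability estimate for that problem, modulo linear maps, seems to require a Poincar\'e inequality for the matrix field $B$ in the proof of Lemma \ref{lem_tensor}, and not merely for functions. We have not been able to prove such an inequality.

\end{document}
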